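\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{The Batyrev--Manin conjecture for stacky curves of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational points of bounded canonical height on stacky curves over $\bQ$ with coarse space $\bP^1$, rational stacky points and negative Euler characteristic. We prove, unconditionally, the asymptotic formula predicted by the stacky Batyrev--Manin conjecture for all signatures except finitely many and the family $(2,2,2,m)$. Next we improve the bound of Nasserden and Xiao for the anti-canonical height in signature $(2,2,m)$. Finally, we show that under the $abc$-conjecture the predicted upper bound for all heights on stacky lines is equivalent to Mazur's prediction for the number of $abc$-triples, and that it implies the optimal bound for average torsion in class groups of imaginary quadratic fields.
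\end{abstract}

\maketitle

\section{Introduction}

The Batyrev--Manin conjecture counts rational points on varieties, and Malle's conjecture counts number fields. Ellenberg, Satriano and Zureick-Brown \cite{ESZB} attached a height to each vector bundle on an algebraic stack, and thereby made both conjectures instances of a single counting problem. Darda and Yasuda \cite{DY} then proposed an asymptotic formula. For curves it reads as follows (see also \cite[Conjecture 1.1]{DH}).

\begin{conjecture}[Stacky Batyrev--Manin conjecture]\label{conj:DY}
Let $\fX$ be a stacky curve over a number field with coarse space $\bP^1$, equipped with the height of a big class. After removing a thin set, the number of rational points of height at most $B$ is asymptotic to $cB^a(\log B)^{b-1}$. Here $c>0$, and $a,b$ are determined by the orbifold pseudo-effective cone of $\fX$.
\end{conjecture}

In this article a \emph{stacky line} is a curve $\fX=\fX(\bP^1_\bQ:(P_1,m_1),\dots,(P_n,m_n))$ with distinct points $P_i\in\bP^1(\bQ)$ and multiplicities $2\le m_1\le\dots\le m_n$. Its signature is $\Bm=(m_1,\dots,m_n)$ and its Euler characteristic is $\chi=2-\sum(1-1/m_i)$. The natural height is the anti-canonical height $H_{-K}$ if $\chi>0$, and the canonical height $H_K$ if $\chi<0$. We write $N_{-K}(B)$ and $N_K(B)$ for the number of non-stacky rational points of height at most $B$.

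Nasserden and Xiao \cite{NX} made these heights explicit and proved that $N_{-K}(B)\asymp B(\log B)^3$ in signature $(2,2,2)$, a case also treated by Le Boudec. For $\chi<0$ they considered $n\ge5$ half points. Assuming the $abc$-conjecture, they obtained an upper bound for $N_K(B)$ which they did not expect to be sharp \cite[\S7.3]{NX}. Conjecture \ref{conj:DY} is known for the anti-canonical height on split toric stacks over $\bQ$ \cite{DYtoric}, and for the naive height on the genus zero modular stacks $\mathcal X_0(N)$ over $\bQ$ (see \cite{DH}, which builds on \cite{MV,AHPP} among others).

Our main theorem proves the conjecture for the canonical height in nearly all signatures with $\chi<0$. It uses no unproved hypothesis.

\begin{theorem}\label{MT}
Let $\fX$ be a stacky line with $\chi<0$ which satisfies one of the following:
\begin{equation}\label{list}
\begin{gathered}
n\ge7;\qquad n=6,\ m_6\ge3;\qquad n=5,\ m_5\ge6;\\
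n=4,\ m_3\ge3,\ m_4\ge6;\qquad n=3,\ m_3\ge13.
\end{gathered}
\end{equation}
Then there is a constant $c>0$ such that
\[N_K(B)\sim cB^a(\log B)^{b-1},\]
where
\[a=\begin{cases}5&\text{if }\Bm=(2,3,m_3),\\ 3&\text{if }\Bm=(2,m_2,m_3)\text{ with }m_2\ge4,\\ 2/(n-2)&\text{otherwise,}\end{cases}\qquad b=1+\#\{i:m_i=a+1\}.\]
These are the exponents of Conjecture \ref{conj:DY}, and no thin set needs to be removed.
\end{theorem}

The list (\ref{list}) omits the family $(2,2,2,m)$ and finitely many other signatures. Although the coarse space is always $\bP^1$, the stacky points can change the power of $B$. In signature $(2,3,13)$, for instance, a typical point of $\bP^1(\bQ)$ has canonical height comparable to its Weil height, which suggests $B^2$ points, whereas the true order is $B^5$. For the curves of \cite[\S7.3]{NX} we obtain the following.

\begin{corollary}\label{half}
Let $\fX$ have $n$ half points. If $n\ge7$ then $N_K(B)\sim cB^{2/(n-2)}$ with $c>0$. If $n=6$ then $B^{1/2}\ll N_K(B)\ll_\ep B^{1/2+\ep}$.
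\end{corollary}

We turn to $\chi>0$. In signature $(2,2,m)$ Nasserden and Xiao proved $B\ll N_{-K}(B)\ll_\ep B^{2+\ep}$, and they expected the exponent $1$. We do not reach that exponent, but for $m=3$ we close three quarters of the gap.

\begin{theorem}\label{fano}
In signature $(2,2,3)$ we have $N_{-K}(B)\ll_\ep B^{5/4+\ep}$. In signature $(2,2,m)$ we have $N_{-K}(B)\ll_\ep B^{2-3/(m+3)+\ep}$.
\end{theorem}

It is shown in \cite{NX} that the stacky Vojta conjecture for curves is equivalent to the $abc$-conjecture. Our last theorem is a counterpart for the counting conjecture, and it indicates how deep the remaining cases are. Consider the following two statements.
\begin{itemize}
\item[(U)] Let $\V$ be a vector bundle on a stacky line whose height satisfies $H_\V\gg H^\eta$ for some $\eta>0$, where $H$ is the Weil height. Then there are $O_\ep(B^{a(\V)+\ep})$ non-stacky rational points with $H_\V\le B$. Here $a(\V)=\inf\{s\ge0:H_{-K}\ll H_\V^s\}$ is the Fujita invariant of \cite{ESZB}.
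\item[(M)] For $X,Y\ge1$ there are $O_\ep(X^\ep Y)$ triples of coprime positive integers with $u+v=w\le X$ and $\rad(uvw)\le wY$.
\end{itemize}
Statement (U) is the upper bound conjectured in \cite{ESZB}, with no Fano hypothesis. Statement (M) is the upper bound predicted by Mazur \cite{Maz}. See Kane \cite{Kane} for the range $Y\ge X$.

\begin{theorem}\label{mazur}
Statement {\rm(M)} implies {\rm(U)}, and the converse holds if the $abc$-conjecture is true. Moreover, the bound $N_{-K}(B)\ll_\ep B^{1+\ep}$ in signature $(2,2,m)$, which is a case of {\rm(U)}, implies
\begin{equation}\label{torsion}
\sum_{\substack{1\le d\le D\\ d\ \mathrm{square\text{-}free}}}h_m(\bQ(\sqrt{-d}))\ll_\ep D^{1+\ep},
\end{equation}
where $h_m$ is the size of the $m$-torsion of the class group.
\end{theorem}

\section{An outline of the ideas}

\subsection{The two heights}
Let $\ell_i$ be a primitive integral linear form vanishing at $P_i$. A \emph{point} will mean $t=[x:y]\in\bP^1(\bQ)\setminus\{P_1,\dots,P_n\}$ with $x,y$ coprime. When $n\ge2$ we fix the sign by asking that $\ell_2(x,y)>0$. Put $H=\max\{|x|,|y|\}$ and
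\[\ell_i=\ell_i(x,y)=d_iz_i^{m_i},\qquad z_i\ge1,\quad d_i\text{ free of $m_i$-th powers}.\]
Let $\phi_m(u)$ be the least positive integer for which $|u|\phi_m(u)$ is an $m$-th power. Following \cite[\S4]{NX}, the heights are
\begin{equation}\label{heights}
H_K=H^{-\chi}\prod_{i=1}^n|d_i|^{1/m_i},\qquad H_{-K}=H^{\chi}\prod_{i=1}^n\phi_{m_i}(\ell_i)^{1/m_i}.
\end{equation}
Set $k=n-2$ and $Z_i(t)=(H/|d_i|)^{1/m_i}$. Then
\begin{equation}\label{HK}
H_K=\frac{H^k}{Z_1(t)\cdots Z_n(t)},\qquad Z_i(t)=z_i\left(\frac{H}{|\ell_i|}\right)^{1/m_i}\gg z_i.
\end{equation}
For $i\ne j$ the pair $(\ell_i,\ell_j)$ determines $t$, and
\begin{equation}\label{basic}
\gcd(\ell_i,\ell_j)\ll1,\qquad \max\{|\ell_i|,|\ell_j|\}\asymp H.
\end{equation}

\subsection{The exponents}\label{exponents}
Let $\fX$, $a$, $b$ be as in Theorem \ref{MT}. Given positive numbers $X,Z_1,\dots,Z_n$, put
\[D_i=X/Z_i^{m_i},\qquad T=\frac{X^k}{Z_1\cdots Z_n},\qquad W=Z_3\cdots Z_n,\]
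and
\[\Pi=\begin{cases}D_1^2D_2&\text{if }a=5,\\ D_1Z_2^{m_2-4}&\text{if }a=3,\\ Z_1^{m_1-1-a}Z_2^{m_2-1-a}&\text{if }a=2/k.\end{cases}\]
All exponents in $\Pi$ are non-negative, and in each case one checks that
\begin{equation}\label{identity}
D_1Z_1D_2Z_2=\frac1\Pi\left(\frac{X^k}{Z_1Z_2}\right)^a=\frac{(TW)^a}{\Pi}.
\end{equation}
Call one of $d_1,z_1,d_2,z_2$ (or its capital) \emph{short} if the capital has positive exponent in $\Pi$, and \emph{long} otherwise. For $i=1,2$ at most one of $d_i,z_i$ is short, and there are $b+1$ long variables in all. We also note that
\begin{equation}\label{positive}
k-\frac1{m_1}-\frac1{m_2}>-\chi>0,\qquad m_i-1>a\quad(i\ge3).
\end{equation}

We now check that $a,b$ are the invariants of \cite{DY}. The orbifold pseudo-effective cone is dual to the cone spanned by curves dominating $\fX$, that is, by non-constant maps $f:C\to\bP^1_{\overline\bQ}$. The class of $f$ is $(\deg f,(\nu_{ij}))$. Here $1\le j<m_i$, and $\nu_{ij}$ counts the points over $P_i$ with ramification index congruent to $j$ modulo $m_i$. By the Riemann existence theorem the ramification over the $P_i$ can be prescribed freely, since other branch points are allowed. The closed cone of curves is therefore cut out by $\nu_{ij}\ge0$ and $\sum_jj\nu_{ij}\le\deg f$. The degrees on $f$ of the class defining $H_K$ and of the orbifold anti-canonical class are
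\[A=-\chi\deg f+\sum_{i,j}\frac{j}{m_i}\nu_{ij},\qquad E=\chi\deg f+\sum_{i,j}\Big(1-\frac j{m_i}\Big)\nu_{ij}.\]
By duality, the two invariants are the maximum of $E/A$ on this cone and the dimension of the face on which it is attained. Put $\log X=\deg f$ and $\log D_i=\sum_jj\nu_{ij}$. Then $A=\log T$ and $E\le\log(X^2\prod Z_i^{1-m_i})$, with equality exactly when $\nu_{ij}=0$ for all $j\ge2$. Hence (\ref{identity}) gives
\[aA-E\ge\log\Pi+\sum_{i\ge3}(m_i-1-a)\log Z_i\ge0.\]
Equality holds throughout precisely when $\nu_{ij}=0$ for $j\ge2$, and $Z_3,\dots,Z_n$ and the $3-b$ short capitals all equal $1$. This face has dimension $b$, as required.

\subsection{The method}
By (\ref{identity}), the first two stacky points alone produce the main term. The remaining points lower the height by the factor $W$, and we must show that this happens for a proportion $O(W^{-a-\eta})$ of the points, uniformly over the whole range of $W$. Nasserden and Xiao used the $abc$-conjecture to limit that range. Instead we count with three stacky points at a time and average over the choice of the three.

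The tools are elementary, apart from the theorem of Davenport and Heilbronn. The idea of viewing a ternary equation first as a line and then as a conic is taken from \cite{Kane,LB,NX}. We replace the conic by a count in a class group, which handles cubes as well as squares. A congruence argument then removes the loss of $X^\ep$, which an asymptotic formula cannot afford.

\subsection*{Notation}
Implied constants may depend on $\fX$ and $\ep$. The number $\ep>0$ is arbitrarily small and may change from line to line. An ideal or a lattice vector is \emph{primitive} if no integer greater than $1$ divides it.

\section{Counting with three stacky points}\label{three}

In this section $\ell,\ell',\ell''$ are any three of the $\ell_i$, so that
\begin{equation}\label{relation}
\alpha\ell+\beta\ell'+\gamma\ell''=0
\end{equation}
for fixed non-zero integers $\alpha,\beta,\gamma$. We count only points with $X\le H<2X$, where $X\ge1$.

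We say that $\ell$ has \emph{type} $(m,Z)$ at a point if $\ell=dz^m$ for some integers with $|d|\ll X/Z^m$ and $1\le z\ll Z$. This forces $1\ll Z\ll X^{1/m}$. Moving powers of $z$ into $d$, we see that type $(m,Z)$ implies type $(m',Z)$ for every $m'\le m$, and also type $(2,Z^{\lfloor m/2\rfloor})$. The number of points at which $\ell,\ell'$ have types $(p,U),(q,V)$ is plainly
\begin{equation}\label{twopoint}
\ll X^2U^{1-p}V^{1-q}.
\end{equation}

\subsection{A congruence bound}

\begin{lemma}\label{cong}
The number of points at which $\ell,\ell',\ell''$ have types $(p,U)$, $(q,V)$, $(r,W)$ is
\[\ll X^2U^{1-p}V^{1-q}\,W^{1+\ep}\left(\frac1{W^r}+\min\Big\{\frac1U,\frac{U^p}X\Big\}\right).\]
\end{lemma}

\begin{proof}
Write $\ell=dz^p$ and $\ell''=d''w^r$. Let $u$ be one of $d,z$, and let $L$ be $X/U^p$ or $U$ accordingly. Fix the other of $d,z$, together with $\ell'$ and $w$. There are $O(X^2U^{1-p}V^{1-q}W/L)$ choices. By (\ref{relation}) we have
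\[Au^e\equiv-\beta\ell'\pmod{w^r},\]
where $A$ is fixed and $e\in\{1,p\}$. If any point arises then $\gcd(\beta\ell',w^r)\ll1$ by (\ref{basic}).

Let $\pi^\nu\,\|\,w^r$ with $\pi$ prime, and put $v=\ord_\pi(\beta\ell')$. If $v\ge\nu$ then $\pi^\nu\ll1$. If $v<\nu$ then $\pi^v\ll1$, the valuation of $u$ is determined, and its unit part lies in at most $2e$ classes modulo $\pi^{\nu-v}$. In either case there are $O(1)$ solutions modulo $\pi^\nu$. So $u$ lies in $O(W^\ep)$ classes modulo $w^r$.

Moreover $u$ lies in an interval of length $O(L(w/W)^r)$. This is trivial unless $w/W$ is smaller than a suitable constant. In that case $|\ell''|\ll X(w/W)^r$ and (\ref{basic}) give $|\ell'|\asymp X$, whence $Au^e=-\beta\ell'(1+O((w/W)^r))$, and the claim follows.

There are therefore $O(W^\ep(L/W^r+1))$ values of $u$. The lemma follows on taking the larger value of $L$.
\end{proof}

\subsection{A class group bound}
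We use the standard fact that a centrally symmetric convex set of area $S$ contains $O(1+S/\det\Lambda)$ primitive vectors of a plane lattice $\Lambda$.

\begin{lemma}\label{classgroup}
Let $j\in\{1,2,3\}$, let $d,d'$ be square-free and let $\kappa\ne0$ be an integer. Put $F=\bQ(\sqrt{-\alpha\beta dd'})$. The number of points such that $\ell=dz^2$, $\ell'=d'z'^2$ and $\ell''=\kappa w^j$, for some positive integers $z,z'$ and $w\le W$, is
\[\ll X^\ep h_j(F)\left(1+\frac{W}{\sqrt{|dd'|}}\right).\]
\end{lemma}

\begin{proof}
We may assume that there is such a point, so that $\gcd(d,d')\ll1$. From (\ref{relation}) we get
\begin{equation}\label{norm}
(\alpha dz)^2+\alpha\beta dd'z'^2=-\alpha\gamma d\kappa w^j.
\end{equation}
If $F=\bQ$ then $dd'\ll1$ and the left side factors. Each $w$ then gives $O(X^\ep)$ points by the divisor bound, which suffices.

Otherwise $F$ is quadratic, its discriminant is $\asymp|dd'|$ in absolute value, and $\bZ[\sqrt{-\alpha\beta dd'}]$ has bounded index in $\mathcal O_F$. The element $\xi=\alpha dz+z'\sqrt{-\alpha\beta dd'}$ determines the point and has norm (\ref{norm}). By (\ref{basic}) we have $(\xi)=g\mathfrak n$, with $\mathfrak n$ primitive and $1\le g\ll1$. Put $w'=w/\gcd(w,g^2)$, so that $w'^j\mid N\mathfrak n$. Above each rational prime at most one prime ideal divides $\mathfrak n$, and it has degree one. Hence
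\[(\xi)=\mathfrak k\mathfrak w^j,\qquad\mathfrak w\text{ primitive},\qquad N\mathfrak w=w'\le W,\]
where $\mathfrak k$ is integral of norm $|\alpha\gamma d\kappa|(w/w')^j$. There are $O(X^\ep)$ possibilities for $\mathfrak k$.

Fix $\mathfrak k$. Then $\xi$ lies in at most $[\mathcal O_F^\times:\mathcal O_F^{\times j}]\,h_j(F)\ll h_j(F)$ classes of $F^\times/F^{\times j}$, and we fix one. Both conjugates of $\xi$ are $\ll X$ and $\gg X^{-1}$ in absolute value. At a cost of $X^\ep$ we may therefore fix these absolute values up to a factor $2$.

Let $\xi_0$ be one of the remaining elements, with ideal $\mathfrak w_0$. Every other has the form $\xi=\xi_0\lambda^j$, where $\mathfrak w=\lambda\mathfrak w_0$ and both conjugates of $\lambda$ have absolute value at most $2$. Since $\mathfrak w$ is primitive, $\lambda$ is a primitive vector of the lattice $\mathfrak w_0^{-1}\subset F\otimes\bR$. This lattice has determinant $\gg\sqrt{|dd'|}/W$, so there are $O(1+W/\sqrt{|dd'|})$ values of $\lambda$.
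\end{proof}

\begin{proposition}\label{key}
Let $C_1,\dots,C_m\gg1$ satisfy $C_1C_2^2\cdots C_m^m=X$. Put $C=C_1\cdots C_m$ and $R=X/(UV)$, and let $j\le\min\{m,3\}$. The number of points at which $\ell,\ell'$ have types $(2,U),(2,V)$ and $\ell''=\pm c_1c_2^2\cdots c_m^m$, with integers $1\le c_i\ll C_i$, is
\[\ll X^\ep RC(1+\Delta),\qquad\text{where}\quad\Delta=\min\left\{\frac X{R^2C_1},\frac R{C_j}\right\}\le\left(\frac X{C_1C_j^2}\right)^{1/3}.\]
\end{proposition}

\begin{proof}
Write $\ell=dz^2$ and $\ell'=d'z'^2$, where $|d|\ll D=X/U^2$ and $|d'|\ll D'=X/V^2$. Thus $DD'=R^2$.

First fix $z,z',c_2,\dots,c_m$ and the sign, in $O(XC/(RC_1))$ ways. Then (\ref{relation}) is a linear equation in $(d,d',c_1)$. By (\ref{basic}), both this vector and the vector of coefficients have bounded content. Heath-Brown \cite[Lemma 3]{HB} showed that a primitive equation $\sum_{i\le3}A_ix_i=0$ has $O(1+X_1X_2X_3/\max|A_i|X_i)$ primitive solutions with $|x_i|\le X_i$. If a point arises then $\max\{z^2D,z'^2D'\}\gg X$, so there are $O(1+R^2C_1/X)$ solutions. This gives the first term of $\Delta$.

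Next replace $d,d'$ by their square-free parts. Fix them, together with the sign and the $c_i$ with $i\ne j$, and apply Lemma \ref{classgroup}. For $j\le3$ the sum of $h_j(F)$ over quadratic fields of absolute discriminant at most $Y$ is $O(Y^{1+\ep})$. This is genus theory for $j=2$, and the theorem of Davenport and Heilbronn \cite{DaHe} for $j=3$. Each field comes from $O(X^\ep)$ pairs $(d,d')$ with bounded common divisor. Summing over dyadic ranges of $|dd'|$, we find
\[\ll X^\ep\frac C{C_j}(R^2+C_jR)\]
points. This gives the second term of $\Delta$. The final inequality is a geometric mean with weights $1/3$ and $2/3$.
\end{proof}

Put $\omega(3)=5/3$, and $\omega(m)=\lfloor m/2\rfloor$ for $m\ne3$. It is essential below that the next bound loses only $W^\ep$, and not $X^\ep$.

\begin{corollary}\label{threepoint}
For $m\ge2$, the number of points at which $\ell,\ell',\ell''$ have types $(2,U)$, $(2,V)$, $(m,W)$ is $\ll X^2U^{-1}V^{-1}W^{-\omega(m)+\ep}$.
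\end{corollary}

\begin{proof}
Since type $(m,W)$ implies type $(2,W^{\lfloor m/2\rfloor})$, we may take $m\in\{2,3\}$. Suppose that $W^m\le X^{1/3}$. As $\min\{1/U,U^2/X\}\le X^{-1/3}$, Lemma \ref{cong} gives the bound with $m-1$ in place of $\omega(m)$, which is at least as strong.

Otherwise $X\ll W^9$, and a loss of $X^\ep$ is acceptable. Apply Proposition \ref{key} with $j=m$, $C_1=X/W^m$, $C_m=W$, and $C_2=1$ if $m=3$. Then $RC=X^2U^{-1}V^{-1}W^{1-m}$ and $\Delta\le W^{(m-2)/3}$, as required.
\end{proof}

\section{Quantitative arithmetic of the canonical height}

We keep the notation of \S\ref{exponents} and put $\N(B)=B^a(\log B)^{b-1}$.

\subsection{Upper bounds}
Let $X,Z_1,\dots,Z_n$ be integral powers of $2$. The corresponding \emph{box} is the set of points with $X\le H<2X$ and $Z_i\le Z_i(t)<2Z_i$ for all $i$. Let $M$ be its cardinality. In a non-empty box $\ell_i$ has type $(m_i,Z_i)$, all the $D_i$ and $Z_i$ are $\gg1$, and $H_K\asymp T\gg X^{-\chi}$.

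\begin{proposition}\label{box}
Under the hypotheses of Theorem \ref{MT} there is $\delta>0$ such that $M\ll T^a(\Pi W)^{-\delta}$ for every box.
\end{proposition}

\begin{proof}
By (\ref{twopoint}) and (\ref{identity}) we have $M\ll T^aW^a/\Pi$. It therefore suffices to prove
\begin{equation}\label{goal}
M\ll T^aW^{-\eta}
\end{equation}
for some $\eta>0$, since we can then take a geometric mean giving small weight to the first bound.

\emph{The case $n\ge5$.} Put $\omega=\omega(m_n)$ and $\vartheta=3/(1+(n-1)\omega)$. Apply Corollary \ref{threepoint} to each set of three forms. If $\ell_n$ is among them, take it to be $\ell''$, with $m=m_n$. Otherwise take $m=2$. Form the geometric mean of these bounds, spreading weight $\vartheta$ evenly over the sets containing $\ell_n$ and weight $1-\vartheta$ evenly over the rest. Since
\[\frac{3-\vartheta}{n-1}=\vartheta\omega=\frac3{n-1+1/\omega},\]
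the result is
\begin{equation}\label{average}
M\ll X^2(Z_1\cdots Z_n)^{-3/(n-1+1/\omega)+\ep}.
\end{equation}
Here $T^a=X^2(Z_1\cdots Z_n)^{-2/(n-2)}$. So (\ref{goal}) holds when $n>4+2/\omega$, which is the condition in (\ref{list}).

\emph{The case $n=4$.} Apply Corollary \ref{threepoint} to $\ell_1,\ell_2,\ell_3$ with $m=3$, and to $\ell_1,\ell_2,\ell_4$ with $m=6$. The geometric mean with weights $9/14$ and $5/14$ gives
\[M\ll X^2(Z_1Z_2)^{-1}W^{-15/14+\ep}=TW^{-1/14+\ep}.\]
This proves (\ref{goal}), as $a=1$.

\emph{The case $n=3$.} Now $W=Z_3\ll X^{1/13}$. If $m_1\ge3$ then $a=2$, and we apply Lemma \ref{cong} with the types $(3,Z_1),(3,Z_2),(13,W)$. As $\min\{1/Z_1,Z_1^3/X\}\le X^{-1/4}$, we obtain
\[M\ll X^2(Z_1Z_2)^{-2}W^{1-13/4+\ep}=T^2W^{-1/4+\ep}.\]
If $m_1=2$ then $\Pi\gg D_1\gg1$, so that $1/Z_1=(D_1/X)^{1/2}\ll\Pi W^{-13/2}$. Lemma \ref{cong} with the types $(2,Z_1),(m_2,Z_2),(13,W)$, together with (\ref{identity}), gives
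\[M\ll(TW)^aW^{1-13/2+\ep}.\]
Since $a\le5$, this proves (\ref{goal}).
\end{proof}

We now sum over boxes. By (\ref{positive}), $\log(X^k/Z_1Z_2)$ and the logarithms of the $3-b$ short capitals are independent linear forms in $\log X,\log Z_1,\log Z_2$. So once $T\ll B$, the short capitals and $Z_3,\dots,Z_n$ are given, there are $O((\log B)^{b-1})$ non-empty boxes. The sum of $T^a$ over $T\ll B$ is $O(B^a)$, and the sum of $(\Pi W)^{-\delta/2}$ over the other parameters converges. Hence $N_K(B)\ll\N(B)$, and for $Y\ge1$
\begin{equation}\label{tail}
\#\{t:H_K(t)\le B,\ t\text{ lies in a box with }\Pi W>Y\}\ll Y^{-\delta/2}\N(B).
\end{equation}

\subsection{Proof of Theorem \ref{MT}}
Let $\sigma$ be a choice of values for the short variables and for $z_3,\dots,z_n$. Let $N_\sigma(B)$ be the corresponding part of $N_K(B)$. By (\ref{HK}), only finitely many $\sigma$ occur in boxes with $\Pi W\le Y$. In view of (\ref{tail}) it suffices to show that $N_\sigma(B)/\N(B)$ tends to a limit $c_\sigma$, and that some $c_\sigma$ is positive. The theorem then holds with $c=\sum_\sigma c_\sigma$.

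Fix $\sigma$ and call the long variables $u_0,\dots,u_b$. We regard
\[\theta=\frac{\ell_1}{\ell_2}=\frac{d_1z_1^{m_1}}{d_2z_2^{m_2}}\qquad\text{and}\qquad\tau=\frac{(d_2z_2^{m_2})^k}{z_1z_2}\]
as functions of them. By (\ref{HK}),
\[H_K=\frac{g(\theta)\tau}{z_3\cdots z_n},\qquad g(\theta)=\left(\frac H{\ell_2}\right)^k\prod_{i=1}^n\left(\frac{|\ell_i|}H\right)^{1/m_i}.\]
The function $g$ depends only on $\theta$. It is continuous and positive away from the stacky points, which include $\theta=0$ and $\theta=\infty$.

Let $I$ be a finite union of compact intervals of positive length avoiding the stacky points. Let $\R(B)$ be the set of real values of the long variables with
\[|d_1|,z_1,d_2,z_2\ge1,\qquad\theta\in I,\qquad g(\theta)\tau\le Bz_3\cdots z_n.\]

\begin{lemma}\label{volume}
There is $\nu(I)\ge0$ such that, for each $Q\ge1$, every residue class of $\bZ^{b+1}$ modulo $Q$ contains $(Q^{-b-1}\nu(I)+o(1))\N(B)$ elements of $\R(B)$. If $I$ contains numbers of both signs then $\nu(I)>0$.
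\end{lemma}

\begin{proof}
Treat the signs of $d_1$ separately, and use the coordinates $\log|u_j|$. The monomial identity (\ref{identity}) holds for the lower case variables when $|\theta|=1$. So in general $|u_0\cdots u_b|$ is a constant multiple of $\tau^a|\theta|^s$, for a fixed real number $s$.

The functions $\log\tau$ and $\log|\theta|$ are affine in our coordinates, with independent linear parts. By (\ref{positive}), the slice of the positive orthant on which these linear parts equal $1$ and $0$ is bounded and meets the interior of the orthant. It follows that, for any fixed $L\ge1$, the fibre over $(\tau,\theta)$ in the region $\min|u_j|\ge L$ has $(b-1)$-dimensional measure $(\kappa+o(1))(\log\tau)^{b-1}$ as $\tau\to\infty$. This is uniform for $|\theta|\asymp1$, and $\kappa>0$ does not depend on $L$.

Integrating, we see that the part of $\R(B)$ with $\min|u_j|\ge L$ has volume $(\nu(I)+o(1))\N(B)$. Here $\nu(I)$ is a positive constant times $\int|\theta|^{s-1}g(\theta)^{-a}\,d\theta$, taken over those $\theta\in I$ whose sign is allowed by $\sigma$.

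Because the answer does not depend on $L$, the same computation shows that the region $|\theta|\asymp1$, $\tau\ll B$, $1\le\min|u_j|\le L+1$ has volume $o(\N(B))$. Attaching a unit cube to each integer point, we see that $\R(B)$ contains $o(\N(B))$ integer points with $\min|u_j|\le L$. On a cube of side $Q$ where $\min|u_j|\ge L$, the functions $\tau$ and $\theta$ vary by a factor $1+O(Q/L)$. So $Q^{b+1}$ times the number of remaining points in our residue class lies between the volumes of two such perturbations of $\R(B)$. We let $B\to\infty$ and then $L\to\infty$.
\end{proof}

An integer point of $\R(B)$ determines $\ell_1$ and $\ell_2$, and hence a vector $(x,y)\in\bQ^2$. It corresponds to a point counted by $N_\sigma(B)$ if and only if the following hold for every prime $p$:
\begin{enumerate}
\item $(x,y)$ is a primitive vector of $\bZ_p^2$, and $p^{m_i}\nmid d_i$ for $i=1,2$;
\item $\lfloor\ord_p(\ell_i)/m_i\rfloor=\ord_p(z_i)$ for $i\ge3$.
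\end{enumerate}
These are congruence conditions modulo a power of $p$. Let $\rho_p$ be their density. By Lemma \ref{volume}, the number of integer points of $\R(B)$ satisfying them for all $p\le P$ is
\[\Big(\nu(I)\prod_{p\le P}\rho_p+o(1)\Big)\N(B).\]
Let $P$ be large in terms of $\sigma$. We bound the number of these points which fail at some $p>P$.

If (1) fails, then either $p^2$ divides a long variable or $p$ divides two long variables. For each dyadic range of $\tau$, the set $\R(B)$ is covered by $O((\log B)^{b-1})$ regions $1\le|u_j|\le U_j$ with $U_0\cdots U_b\ll\tau^a$. In each region the proportion of integer points failing (1) at $p$ is $O(p^{-2})$. These points therefore number $O_{\sigma,I}(\N(B)/P)$ in total.

If (1) holds for all primes, we have a genuine point $t$. If (2) fails at some $p>P$, then the true values of $z_3,\dots,z_n$ are multiples of those in $\sigma$, and one of them exceeds $P$. Thus $H_K(t)\le B$ and $W\gg P$. By (\ref{tail}) there are $O(P^{-\delta/2}\N(B))$ such points.

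Letting $P\to\infty$, we conclude that the points of $N_\sigma(B)$ with $\theta\in I$ number $(\nu(I)\prod_p\rho_p+o(1))\N(B)$.

Next we remove the restriction to $I$. Given $\eta>0$, we can take $I$ so large that $\theta\notin I$ implies $z_i\le\eta Z_i(t)$ for some $i$, by (\ref{HK}). Consider the boxes with $\Pi W\le Y$. If $\eta$ is small in terms of $Y$, then necessarily $i\le2$. Counting the quadruples $(d_1,z_1,d_2,z_2)$ shows that each such box contains $O(\eta(TW)^a/\Pi)$ of these points. Using (\ref{tail}) for the other boxes, we find that the points with $\theta\notin I$ number
\[\big(O_Y(\eta)+O(Y^{-\delta/2})\big)\N(B).\]
We let $\eta\to0$ and then $Y\to\infty$. This shows that $c_\sigma$ exists and equals $\sup_I\nu(I)\prod_p\rho_p$.

Finally, let $\sigma$ be the data of any one point. That point satisfies (1) and (2), so every $\rho_p$ is positive. For large $p$, condition (1) fails with density $O(p^{-2})$. If (1) holds and (2) fails, then $p^2\mid\ell_i$ for some $i\ge3$, and $d_1,z_1,d_2,z_2$ are units modulo $p$. At least one of $d_1,z_1$ is long, and by (\ref{relation}) it has $O(1)$ possible values modulo $p^2$ once the other variables are given. Hence $\rho_p=1-O(p^{-2})$ and $c_\sigma>0$. Together with \S\ref{exponents}, this proves Theorem \ref{MT}. \qed

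\subsection{Proof of Corollary \ref{half}, and the omitted family}
For $n\ge7$ the corollary is a case of Theorem \ref{MT}. For six half points, (\ref{average}) still holds and reads $M\ll T^{1/2+\ep}$. There are $O((\log B)^7)$ relevant boxes, which gives the upper bound. The lower bound follows from $H_K\ll H^4$. \qed

\medskip
In signature $(2,2,2,m)$ with $m\ge3$, Corollary \ref{threepoint} gives $M\ll T^{1+\ep}Z_4$, and $Z_4\ll X^{1/m}\ll T^{2/(m-2)}$. Since also $H_K\ll H^2$, we obtain
\[B\ll N_K(B)\ll B^{1+2/(m-2)+\ep}.\]
To do better by our method one would need to know that points of bounded anti-canonical height in signature $(2,2,2)$ do not concentrate in residue classes. We do not prove this.

\section{Quantitative arithmetic of the anti-canonical height}

\begin{proof}[Proof of Theorem \ref{fano}]
Here $\chi=1/m$. Write $\ell_3=\pm c_1c_2^2\cdots c_m^m$ with $c_1\cdots c_{m-1}$ square-free. Restrict $H,|d_1|,|d_2|$ and $c_1,\dots,c_{m-1}$ to dyadic ranges, of sizes $X,D_1,D_2$ and $C_1,\dots,C_{m-1}$. Since $H_{-K}\le B$ implies $X\le B^m$, there are $O(B^\ep)$ choices of ranges.

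Define $C_m$ by $C_1C_2^2\cdots C_m^m=X$, so that $c_m\ll C_m$. Proposition \ref{key} applies with $R=\sqrt{D_1D_2}$, and (\ref{heights}) gives
\[H_{-K}\asymp X^{1/m}R\prod_{j<m}C_j^{1-j/m}=RC.\]
So $RC\ll B$, and the ranges contain $O(B^{1+\ep}(1+\Delta))$ points.

Taking $j=1$ we have $\Delta\ll R$ and $\Delta^3\ll X\ll C^m$. Hence $\Delta^{1+3/m}\ll RC\ll B$, which is the bound for general $m$.

If $m=3$, choose $j$ with $C_j$ maximal. Then $X=CC_2C_3^2\le CC_j^3$, so that $\Delta^3\ll CC_j$. As $\Delta\le R/C_j$, we get $\Delta^4\ll RC\ll B$.
\end{proof}

\section{The counting conjecture, $abc$-triples and class groups}

In this section we prove the three assertions of Theorem \ref{mazur}.

\subsection{(M) implies (U)}
We use Belyi's theorem in the manner of Elkies \cite{Elk} and Granville \cite{Gran}. By \cite{Bel} there is a map $\bP^1\to\bP^1$ over $\bQ$ which is unramified outside $\{0,1,\infty\}$ and sends each $P_i$ into this set. Write it as $F/G$, with coprime integral forms of degree $e$. By the Riemann--Hurwitz formula, $FG(G-F)$ has $e+2$ distinct zeros, which include the $P_i$.

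Let $t$ be any other point. Divide the values of $F$, $G-F$, $G$ by their bounded common divisor, and adjust signs and order. We obtain a coprime triple $u+v=w$ with $w\asymp H^e$, and each triple arises from $O(1)$ points. Since $\rad(\ell)\le(|\ell|\phi_m(\ell))^{1/m}$, we have
\begin{equation}\label{radical}
\rad(uvw)\ll H^{e+2-n}\prod_{i=1}^n\rad(\ell_i)\ll H^eH_{-K}\ll wH_{-K}.
\end{equation}
Now let $s>a(\V)$. A point with $H_\V\le B$ has $H\ll B^{1/\eta}$ and $H_{-K}\ll B^s$. By (M) there are $O(B^{s+\ep})$ such points, which proves (U).

\subsection{(U) and the $abc$-conjecture imply (M)}
Take the forms $x,y,x+y$, each with multiplicity $m$. The $abc$-conjecture and (\ref{radical}) with $e=1$ give $H_{-K}\gg H^{-\ep}$.

Let $\V$ be the direct sum of $m$ copies of the tangent bundle and the pull-back of $\mathcal O_{\bP^1}(1)$. Heights multiply under direct sums, so $H_\V\asymp H_{-K}^mH\gg H^{1/2}$ and $a(\V)\le1/m$.

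Consider a triple counted in (M), where we may assume that $Y\le X^2$. Since $\phi_m(\ell)^{1/m}\le\rad(\ell)$, the point $[u:v]$ has
\[H_{-K}\ll w^{3/m-1}\rad(uvw)\le X^{3/m}Y,\]
and so $H_\V\ll X^4Y^m$. By (U) there are $O(X^{4/m+\ep}Y)$ such triples. As $m$ is arbitrary, (M) follows.

\subsection{Torsion in class groups}
The passage from torsion classes to the equation (\ref{classeq}) below is classical; see for example \cite{HBP}. Let $d\le D$ be square-free. An ideal class of $\bQ(\sqrt{-d})$ killed by $m$ contains a primitive ideal of norm $O(\sqrt D)$. Write it as $\mathfrak r\mathfrak z$, where $\mathfrak r$ is a product of distinct ramified primes and $\mathfrak z$ is a product of split primes. There are $O(D^\ep)$ choices of $\mathfrak r$ for each $d$. It therefore suffices to show that there are $O(D^{1+\ep})$ pairs $(d,\mathfrak z)$ with $z=N\mathfrak z>1$.

One of $\mathfrak z^m$ and $\mathfrak r\mathfrak z^m$ is principal, with generator $\xi=(x+y\sqrt{-d})/2$, say. Then
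\begin{equation}\label{classeq}
x^2+dy^2=4rz^m
\end{equation}
for some square-free $r\mid2d$. We have $xy\ne0$, because $(\xi)\ne(\bar\xi)$. The odd part $r_0$ of $r$ divides $d$ and $x$. As $(\xi)$ is primitive, the integers $x^2/r_0$ and $dy^2/r_0$ have bounded common divisor.

Let $\fX$ have half points at $0$ and $\infty$, and multiplicity $m$ at $-1$. By (\ref{heights}) and (\ref{classeq}), the point $[x^2:dy^2]$ has $H\asymp z^m$ and $H_{-K}\ll z\sqrt d\ll D$. This point determines $d$ and $\pm x/y$, so it determines $\mathfrak z$ up to conjugation. The number of pairs is thus at most $2N_{-K}(O(D))$, and (\ref{torsion}) follows. \qed

\end{document}
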